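\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\BB{\mathbb B_+^K}
\def\RR{\mathbb R}
\def\Ex{\mathbf E}
\def\Pb{\mathbf P}
\def\KL{{\rm KL}}
\def\calE{\mathcal E}
\def\calD{\mathcal D}
\def\calM{\mathcal M}
\def\rr{\mathfrak r}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Locally Minimax Kullback--Leibler Aggregation of Arbitrary Densities by Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the aggregation of $K$ known densities from $n$ observations, under the
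Kullback--Leibler loss, by maximizing the likelihood over the simplex. Known optimality results
for this method either concern a worst-case dictionary or require bounded components and a well
conditioned Gram matrix. We prove an optimality theorem that holds for every dictionary and at
every sampling distribution, whether or not that distribution is a mixture. A trimmed maximum
likelihood estimator, computable in polynomial time, satisfies a sharp oracle inequality whose
remainder is the local minimax risk at the sampling distribution, up to powers of $\log(nK)$ in the
risk, the sample size and the radius of the neighborhood. The untrimmed estimator has the same
property up to an observable additive term, which is of order $1/n$, up to logarithms, when the
density ratios are bounded. Upper and lower bounds are both expressed through the effective
dimension of the Gram matrix of the posterior class probabilities. The main tool is a diffusion on
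the simplex that represents any mixture as an average of sparse mixtures.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with a common distribution $P$ on a space
$\mathcal X$, and let $f_1,\dots,f_K$, $K\ge2$, be known probability densities with respect to a
measure $\nu$. We wish to approximate $P$ by a mixture
\[
f_\pi=\sum_{j=1}^K\pi_jf_j,\qquad \pi\in\BB=\Big\{\pi\in[0,1]^K:\sum_j\pi_j=1\Big\}.
\]
Nothing is assumed about the dictionary. Of $P$ we only ask that $\sum_jf_j>0$ almost surely,
since otherwise every mixture has infinite loss. Let $\bar\pi$ maximize
$\pi\mapsto P\log(f_\pi/\sum_jf_j)$ over $\BB$, and put $\bar f=f_{\bar\pi}$. The quality of a weight
vector is measured by its excess risk
\[
\calE_P(\pi)=P\log(\bar f/f_\pi).
\]
If $P$ has a density $f^*$ at finite divergence from the model, then
$\calE_P(\pi)=\KL(f^*\|f_\pi)-\min_{\pi'}\KL(f^*\|f_{\pi'})$. A bound on $\calE_P$ is therefore an
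oracle inequality with leading constant one.

The maximum likelihood estimator (MLE) maximizes $\sum_i\log f_\pi(X_i)$ over $\BB$.
\citet{DS} showed that it adapts to sparsity without a penalty, provided that the components are
bounded from above and below and that their Gram matrix satisfies a compatibility condition. Many
dictionaries of interest, such as a fine grid of translates of a kernel, satisfy neither
assumption. The attainable rate then depends on the dictionary and on $P$ in a way that is known
only in special cases. We ask whether maximum likelihood attains that rate, whatever it is.

The answer is positive up to logarithmic factors. Our contributions are as follows.
\begin{enumerate}[(a)]
\item We define an explicit complexity $\Delta_N(P)$ and show that it bounds the excess risk of
the MLE, up to an observable term that detects overfitting of single observations. A trimmed MLE
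removes this term.
\item We show that $\Delta_N(P)$ is also a lower bound, for every dictionary and every $P$, on the
minimax risk in a neighborhood of $P$. This bound applies to procedures that know $P$ in advance.
\item Consequently one polynomial-time estimator is locally minimax, simultaneously at all $P$ and
for all dictionaries. It attains every risk bound that is attainable at all and is stable under
small perturbations of $P$.
\end{enumerate}

\subsection{Related work}

Risk bounds of order $n^{-1/2}$ for likelihood maximization over mixtures go back to \citet{LB}
and \citet{RPM}. The starting point of this paper is the following faster bound.

\begin{theorem}[\citealp{DS}]
Suppose that $0<m\le f_j\le M$ for all $j$, and let $\bar\kappa(J)$ be the compatibility constant of
the Gram matrix of the dictionary on $J\subset[K]$. For a constant $c$ of order $M^2(M/m)^6$, the MLE
satisfies
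\[
\Ex\,\KL(f^*\|f_{\hat\pi})\le\inf_J\ \inf_{\pi\in\BB:\,\pi_{J^c}=0}
\Big\{\KL(f^*\|f_\pi)+\frac{c\,|J|\log K}{n\,\bar\kappa(J)}\Big\}.
\]
\end{theorem}

The same paper proves lower bounds for each bounded dictionary whose Gram matrix has its spectrum
in a fixed subinterval of $(0,\infty)$, and leaves the treatment of vanishing components largely
open. \citet{CLMQZ} remove boundedness. When $P$ is a mixture they obtain the rate
$(K+\log K\log(1/\delta))/n$ at confidence $1-\delta$, which is optimal for the worst dictionary,
and they treat misspecification with additional logarithms. That rate does not reflect the
geometry of a given dictionary and is uninformative for $K\ge n$.

For a given well-specified model, local metric entropy describes the minimax rate
\citep{Birge,SN}. The estimators behind this description rely on packings or tests, and likelihood
maximization over a general class can miss the rate by a power of $n$ \citep{BM,Chatterjee}. Near
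optimality of the MLE is known for particular kernels. Recent results on Gaussian and Poisson
mixtures include \citet{HM}, \citet{HSW} and \citet{HMQ}; in the last paper, localization refers to
the sample space and not to the distribution.

The closest results of our type concern Gaussian regression. \citet{Zhang} gives, for every design,
an efficient estimator within a logarithmic factor of the \emph{global} minimax risk over an
$\ell_1$ ball. \citet{WFW} study pointwise complexity for ellipsoids, and \citet{Bellec} bounds
localized Gaussian widths of polytopes. Benchmarks attached to an individual distribution were
developed by \citet{CL}, \citet{ZCDL} and \citet{DR}, through two-point or fixed-dimensional
asymptotic arguments. We know of no earlier local minimax theorem for arbitrary dictionaries, even
with bounded components and a correct model.

Several ideas in the proofs are borrowed. Replacing a convex combination by a random sparse one is
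Maurey's method \citep{Pisier}, and its use with a union bound follows \citet{SFBL}. Our diffusion
is inspired by the random walks of discrepancy theory \citep{LM}, by the ridge-type covariance bound
of \citet{HSSZ} and by stochastic localization \citep{Eldan}. The trimming resembles filtering in
robust statistics \citep{DKKLMS}. \citet{Jiang} uses a different effective dimension to count the
atoms of a randomly reweighted MLE.

\subsection{Additional notation}

We write $Pg=\int g\,dP$ and $P_ng=n^{-1}\sum_ig(X_i)$, and set $h^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$.
Fix $\delta\in(0,1/2]$ and put
\[
\Lambda=\log(nK/\delta),\qquad A=3000\,\Lambda,\qquad B=6\cdot10^5\,\Lambda^2 .
\]
The letters $c,C$ denote positive absolute constants that may change from line to line. No attempt
is made to optimize constants or powers of $\Lambda$.

Optimality of $\bar\pi$ implies that $\bar f>0$ almost surely and that $P(f_j/\bar f)\le1$ for every $j$.
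Let $u_\pi=f_\pi/\bar f$ and $\chi(u)=(u-1)^2/(u+1)$. For $\pi\in\BB$ define
\[
\mu(\pi)=1-Pu_\pi,\qquad H(\pi)=P\chi(u_\pi),\qquad \calD_P(\pi)=\mu(\pi)+H(\pi).
\]
The function $\mu$ is affine and nonnegative, and $\calD_P$ is convex and at most $3$. Since
$\calE_P(\pi)=\mu(\pi)+P(u_\pi-1-\log u_\pi)$, inequality \eqref{A1} of the appendix gives
$\calD_P\le2\calE_P$. If $P$ has a density $f^*$ that is a mixture, we take $\bar f=f^*$, and then
$h^2(f^*,f_\pi)\le\calD_P(\pi)\le2h^2(f^*,f_\pi)$.

When components vanish, a small smoothing is needed to keep $\calE_P$ finite. Put
$\pi^\flat=(1-1/n)\pi+\one/(nK)$. Then $u_{\pi^\flat}\ge1/(nK)$, so \eqref{A2} and convexity give
\begin{equation}\label{smooth}
\calE_P(\pi^\flat)\le\Lambda\wedge6\Lambda\big(\calD_P(\pi)+3/n\big).
\end{equation}

\subsection{Agenda}

Section~\ref{sec:upper} defines the estimators and states their oracle inequalities.
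Section~\ref{sec:disc} gives the lower bounds, deduces local minimax optimality and discusses special
cases. Section~\ref{sec:concl} concludes. Upper bounds are proved in Section~\ref{sec:proofs} and
lower bounds in Section~\ref{sec:lower}.

\section{Oracle inequalities for an arbitrary dictionary}\label{sec:upper}

For $\pi\in\BB$, let $\rho_\pi(x)$ be the vector with entries
\[
\rho_{\pi,j}(x)=\frac{\pi_jf_j(x)}{f_\pi(x)+\bar f(x)},\qquad j\in[K].
\]
These are posterior class probabilities in the even mixture of $f_\pi$ and $\bar f$. Set
\[
F(\pi)=P[\rho_\pi\rho_\pi^\top],\qquad d_N(\pi)=\tr\big[NF(\pi)\,(I+NF(\pi))^{-1}\big].
\]
The number $d_N(\pi)$ counts the directions in which $N$ observations can resolve relative changes of
order one in the weights. Our complexity is its largest value near the oracle:
\begin{equation}\label{Delta}
\Delta_N(P)=\sup_{\pi\in\BB}\Big\{\frac{1+d_N(\pi)}N-A\mu(\pi)-\frac{H(\pi)}{100\Lambda}\Big\}.
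\end{equation}
Taking $\pi=\bar\pi$ shows that $\Delta_N(P)\ge1/N$.

Let $Z$ be a nonnegative $n\times K$ matrix with no zero row. We call $\pi\in\BB$ a \emph{fit} of $Z$ if
$y=Z\pi$ has positive entries and
\begin{equation}\label{fit}
\sum_{i=1}^nZ_{ij}/y_i\le n+1\qquad\text{for all }j\in[K].
\end{equation}
A maximizer $\pi^*$ of the concave function $\sum_i\log(Z\pi)_i$ satisfies \eqref{fit} with $n$ in place of
$n+1$. Any $\pi$ whose value is within $1/(2(n+1)^2)$ of the maximum has
$Z\pi\ge\frac n{n+1}Z\pi^*$, and is also a fit. Fits can thus be computed in polynomial time. The
\emph{load} of a fit is
\[
\sigma(Z,\pi)=\sum_{j=1}^K\pi_j\max_{i\le n}\frac{Z_{ij}}{y_i}\ \in\ \big[1,\|\pi\|_0\big].
\]
Let $Z^0_{ij}=f_j(X_i)$, so that the MLE is a fit of $Z^0$.

In all upper bounds, $C_0$ is the absolute constant of Proposition~\ref{prop:key}, we assume
$n\ge C_0\Lambda^4$, and
\[
N=\lfloor n/(C_0\Lambda^4)\rfloor .
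\]

\begin{theorem}\label{th:mle}
For every dictionary and every $P$, with probability at least $1-\delta$, each fit $\hat\pi$ of $Z^0$,
with load $\hat\sigma$, satisfies
\[
\calD_P(\hat\pi)\le C\Big(\frac{\Delta_N(P)}\Lambda+\frac{\Lambda^5\hat\sigma}n\Big),\qquad
\calE_P(\hat\pi^\flat)\le C\Big(\Delta_N(P)+\frac{\Lambda^6\hat\sigma}n\Big).
\]
\end{theorem}

If $f_j\le Vf_l$ for all $j,l$, then $\hat\sigma\le V$. Section~\ref{ssec:load} gives other cases in which
the load is small, and shows that the load term cannot be dropped in general. The following
modification of the MLE removes it.

\paragraph{Trimmed MLE.} Let $R=\lceil\Lambda^8\rceil$. For $t=0,1,\dots,R$:
\begin{enumerate}[(i)]
\item compute a fit $\pi^t$ of $Z^t$, and put $y^t=Z^t\pi^t$ and $\sigma_t=\sigma(Z^t,\pi^t)$;
\item form $Z^{t+1}$ by halving, in each column $j$, one entry at which $Z^t_{ij}/y^t_i$ is largest.
\end{enumerate}
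Return the vector $\check\pi=\pi^t$ with the smallest $\sigma_t$.

\medskip
This procedure solves polylogarithmically many concave programs of the same form as the MLE. Its
only inputs are the matrix $Z^0$ and the confidence level.

\begin{theorem}\label{th:trim}
For every dictionary and every $P$, with probability at least $1-\delta$,
\[
\calD_P(\check\pi)\le C\Lambda^9\Delta_N(P),\qquad\calE_P(\check\pi^\flat)\le C\Lambda^{10}\Delta_N(P).
\]
For $\delta=1/n$, both bounds also hold in expectation.
\end{theorem}

\section{Optimality and special cases}\label{sec:disc}

\subsection{Local lower bounds for every dictionary}

For $\pi$ with $Pu_\pi>0$, define the tilted distribution $P_\pi=(u_\pi/Pu_\pi)\,P$. If $P$ has a positive
density that is itself a mixture, then $P_\pi$ is simply the mixture $f_\pi$. The local minimax
excess risk and its critical radius are
\begin{align*}
\calM_N(P,r)&=\inf_{\tilde\pi}\ \sup_{Q=P_\pi:\ h^2(P,Q)\le r}\Ex_Q\,\calE_Q(\tilde\pi),\\
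\rr_N(P)&=\sup\{r\ge0:\ \calM_N(P,Br)\ge r\}.
\end{align*}
The infimum is over all $\BB$-valued functions of $N$ observations from $Q$. These functions may
depend on $P$ and need not be computable. Thus $\rr_N(P)$ is the largest scale at which no estimator
can do much better than using its knowledge of the neighborhood. Taking the supremum over all $Q$
in the Hellinger ball would only increase $\rr_N(P)$ and weaken the results below. The restriction to
mixture-valued estimators is needed under misspecification, since an unrestricted procedure could
return $P$ and have negative excess risk.

When $P$ has a density $f^*$ that is a mixture, we can allow all density estimators $\tilde f$ and use
the smaller Hellinger loss. Put
\[
\calM^\circ_N(P,r)=\inf_{\tilde f}\ \sup_{\pi:\ h^2(f^*,f_\pi)\le r}\Ex_{f_\pi}h^2(f_\pi,\tilde f),
\]
and define $\rr_N^\circ(P)$ from $\calM_N^\circ$ as above.

\begin{theorem}\label{th:lower}
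For every dictionary, every $P$ and every integer $N\ge1$,
\[
\Delta_N(P)\le A\,\rr_N(P)+5/N .
\]
If $P$ is a mixture, the same inequality holds with $\rr_N^\circ(P)$.
\end{theorem}

Substituting this bound in Theorems~\ref{th:mle} and~\ref{th:trim} gives our main result.

\begin{theorem}[Local minimax optimality]\label{th:main}
For every dictionary and every $P$, each of the following holds with probability at least $1-\delta$:
\[
\calD_P(\hat\pi)\le C\Big(\rr_N(P)+\frac{\Lambda^5\hat\sigma}n\Big),\qquad
\calE_P(\check\pi^\flat)\le C\Big(\Lambda^{11}\rr_N(P)+\frac{\Lambda^{14}}n\Big).
\]
If $P$ is a mixture, $\rr_N(P)$ may be replaced by $\rr_N^\circ(P)$.
\end{theorem}

For instance, suppose that $f_j\le Vf_l$ for all $j,l$. Then \eqref{A2} shows that the ordinary MLE,
without smoothing, satisfies
\[
\calE_P(\hat\pi)\le C\log(2V)\big(\rr_N(P)+\Lambda^5V/n\big),
\]
however correlated the components are.

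Theorem~\ref{th:main} can be read as a statement of adaptation to all structural assumptions at once.
Call a nonnegative function $r(\cdot)$ of the distribution \emph{stable} if
$r(Q)\le2r(P)+h^2(P,Q)/(2B)$ for all $P,Q$.

\begin{corollary}\label{cor:stable}
Let $\delta=1/n$. If $r(\cdot)$ is stable and some estimator based on $N$ observations satisfies
$\Ex_P\calE_P(\tilde\pi)\le r(P)$ for all $P$, then
\[
\Ex_P\calE_P(\check\pi^\flat)\le C\big(\Lambda^{11}r(P)+\Lambda^{14}/n\big)\qquad\text{for all }P.
\]
The same holds within the model if $r(\cdot)$ bounds the squared Hellinger risk of some density
estimator at every mixture.
\end{corollary}

Constant functions are stable. Hence $\check\pi^\flat$ is, in the same sense, globally minimax for every
dictionary, with or without misspecification. In the well-specified case the global rate has a
closed form at the actual sample size.

\begin{corollary}\label{cor:global}
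Let $\delta=1/n$, and let $d_n^*$ be the supremum of $d_n(\pi)$ over $\pi\in\BB$ and over all mixtures $P$.
Then
\[
\frac{d_n^*-4}{1440\,\Lambda n}\le\inf_{\tilde f}\sup_{\pi\in\BB}\Ex_{f_\pi}h^2(f_\pi,\tilde f)
\le\sup_{\pi\in\BB}\Ex_{f_\pi}h^2(f_\pi,f_{\check\pi})\le C\Lambda^{13}\,\frac{1+d_n^*}n .
\]
\end{corollary}

\subsection{The compatibility condition}

The classical rates follow from simple bounds on $d_N$.

\begin{proposition}\label{prop:compat}
One always has $\Delta_N(P)\le(K+1)/N$. Suppose that $P(f_j/\bar f)^2\le v$ for all $j$. Then
$\Delta_N(P)\le1/N+\sqrt{v/N}$. If in addition, for some $J\subset[K]$, $\alpha\ge0$ and $\kappa>0$,
\begin{equation}\label{growth}
\|\pi_{J^c}\|_1\le\alpha+\sqrt{|J|\,\calD_P(\pi)/\kappa}\qquad\text{for all }\pi\in\BB,
\end{equation}
then
\[
\Delta_N(P)\le\frac{1+|J|}N+\alpha\sqrt{\frac vN}+\frac{25\Lambda v|J|}{\kappa N}.
\]
\end{proposition}

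Suppose that $m\le f_j\le M$ and that $\bar\pi$ is supported on $J$. Then
$\|\pi_{J^c}\|_1\le\|(\pi-\bar\pi)_J\|_1$ and $P(f_\pi-\bar f)^2\le2M^2(M/m)H(\pi)$. The compatibility
condition $P(f_\pi-\bar f)^2\ge\bar\kappa\|(\pi-\bar\pi)_J\|_1^2/|J|$ therefore implies \eqref{growth}
with $\alpha=0$. Theorem~\ref{th:trim} and Proposition~\ref{prop:compat} thus give the convex, sparse and
nearly sparse rates of \citet{DS}, with more logarithms, under a second moment condition that
allows unbounded and vanishing components.

\subsection{When trimming is needed}\label{ssec:load}

The load of the MLE is small for many dictionaries with unbounded ratios. Suppose that the sample
splits into $k$ groups, on each of which every $f_j$ varies by a factor of at most $V$. Within a group
each posterior probability varies by a factor of at most $V^2$, so $\hat\sigma\le V^2k$. For unit
variance Gaussian components on the line, with means and data in $[-b,b]$, this gives
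$\hat\sigma\le C(1+b^2)$.

In general the MLE can be inconsistent on an easy problem. Let $P$ be uniform on $[0,1]$, let
$g=2\cdot\one_{[0,1/2]}$, and split $[0,1]$ into $n^4$ equal intervals $I_l$. Take
\[
f_1=1,\qquad f_{1+l}=(1-n^{-2})g+n^2\one_{I_l}.
\]
The optimality conditions force $f_{\hat\pi}(X_i)\ge n$ for every $i$, and then $\hat\pi_1=0$. So
$f_{\hat\pi}$ gives mass at most $n^{-2}$ to $(1/2,1]$. On the other hand, $\rho_\pi(x)$ is the sum of a
vector in a fixed plane and a vector $\rho'(x)$ with $P\|\rho'\|_2^2\le P\|\rho'\|_1\le n^{-2}$. By eigenvalue
interlacing, $d_N\le3$ and $\Delta_N(P)\le4/N$. The trimmed MLE has a nearly parametric risk in this
example.

\section{Conclusion}\label{sec:concl}

Boundedness and compatibility are not needed for likelihood maximization over the simplex to be
optimal. After a trimming step that prevents components from fitting single observations, it
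attains the local minimax risk of any finite dictionary at any distribution, up to logarithms.

The result has two limitations. The powers of $\Lambda$ are large, and the bounds of \citet{DS} and
\citet{CLMQZ} are sharper in the cases where they are tight. Also, the benchmark is a local minimax
risk. It does not credit superefficiency at isolated points, such as a sparse mixture surrounded by
dense mixtures that are much harder to estimate. Finding the smallest logarithmic factor in
Theorem~\ref{th:main} remains open.

\section{Proofs of the upper bounds}\label{sec:proofs}

Write $\Delta=\Delta_N(P)$, $\calD=\calD_P$, and
\[
\psi(w)=w-w^2/12,
\]
which is increasing on $[-1,5]$. Both theorems follow from the next proposition, proved in
Section~\ref{ssec:aux}. Given fitted values $y=Z\pi$, put
\[
u_i=y_i/\bar f(X_i),\qquad w_i=(u_i\wedge3)-1 .
\]

\begin{proposition}\label{prop:key}
There is an absolute constant $C_0\ge1$ for which the following holds with probability at least
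$1-\delta/3$. For every matrix $Z$ with $0\le Z_{ij}\le f_j(X_i)$ and every fit $\pi$ of $Z$,
\begin{equation}\label{key}
\frac1n\sum_{i=1}^n\psi(w_i)+\frac{\calD(\pi)}{24}\le C\Big(\frac\Delta\Lambda+\frac{\Lambda^5\sigma(Z,\pi)}n\Big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{th:mle}}

Averaging \eqref{fit} with the weights $\bar\pi$ gives $\sum_i1/u_i\le n+1$. By \eqref{A4},
\[
\sum_i\psi(w_i)\ge\sum_i(1-1/u_i)\ge-1.
\]
The first bound follows from \eqref{key} and $\hat\sigma\ge1$. The second follows from \eqref{smooth}.
\qed

\subsection{Proof of Theorem~\ref{th:trim}}

Since $\calD\le3$ and $\Delta\ge1/n\ge e^{-\Lambda}$, we may assume that $\Lambda$ exceeds any fixed absolute
constant. Put
\[
\bar\rho_{ij}=\bar\pi_jf_j(X_i)/\bar f(X_i),\qquad\bar\sigma=\sum_j\max_i\bar\rho_{ij}.
\]
We work on the event where \eqref{key} holds and
\begin{equation}\label{events}
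\bar\sigma\le Cn\Lambda\Delta,\qquad\max_{i,j}\frac{f_j(X_i)}{\bar f(X_i)}\le\frac{3nK}\delta\le e^{2\Lambda}.
\end{equation}
The first inequality in \eqref{events} fails with probability at most $\delta/3$, by
Lemma~\ref{lem:oracle}. So does the second, by Markov's inequality. The event therefore has probability
at least $1-\delta$. Let $u_i^t,w_i^t$ correspond to $y^t$, and set $G_t=\sum_i\log u_i^t$.

\paragraph{Step 1: the effect of trimming on the oracle.}
Fix $t\le R$. Write $Z^t_{ij}=2^{-m_{ij}}f_j(X_i)$, where $\sum_im_{ij}=t$ for each $j$, and let
\[
1-\tau_i=\frac{(Z^t\bar\pi)_i}{\bar f(X_i)}=\sum_j\bar\rho_{ij}2^{-m_{ij}} .
\]
By Jensen's inequality,
\[
\sum_i\tau_i\le-\sum_i\log(1-\tau_i)\le\sum_{i,j}\bar\rho_{ij}m_{ij}\le R\bar\sigma\le C\Lambda^9n\Delta .
\]
Averaging \eqref{fit} with the weights $\bar\pi$ gives $\sum_i(1-\tau_i)/u_i^t\le n+1$. This has two
consequences. First, $\log x\le x-1$ yields
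\begin{equation}\label{Glow}
G_t\ge\sum_i\log(1-\tau_i)-1\ge-C\Lambda^9n\Delta .
\end{equation}
Second, put $a_i=\psi(w_i^t)-(w_i^t)^2/6\in[-5/4,1]$. By \eqref{A4},
\[
(1-\tau_i)/u_i^t\ge(1-\tau_i)(1-a_i)\ge1-a_i-\tfrac94\tau_i ,
\]
so $\sum_ia_i\ge-C\Lambda^9n\Delta$. Combining this with \eqref{key}, we get
\begin{equation}\label{round}
\sum_i(w_i^t)^2+n\calD(\pi^t)\le C\big(\Lambda^9n\Delta+\Lambda^5\sigma_t\big).
\end{equation}
The number of indices with $u_i^t>3$ is at most $\sum_i(w_i^t)^2/4$. Hence \eqref{A4}, \eqref{key},
\eqref{events}, \eqref{Glow} and \eqref{round} give
\begin{equation}\label{Gup}
-M\le G_t\le L\sigma_t+M,\qquad L=C\Lambda^6,\quad M=C\Lambda^{10}n\Delta .
\end{equation}
We choose the constants so that $L\ge1$ and $M\ge12L$.

\paragraph{Step 2: a large load forces the likelihood to drop.}
For $t\ge1$, let $v_i=y_i^t/y_i^{t-1}$ and $\lambda_j=\max_iZ^{t-1}_{ij}/y_i^{t-1}$, and let $k$ be the number
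of indices with $v_i<1/2$. The halving rule and \eqref{fit} at round $t-1$ give
\[
\sum_iv_i=\sum_j\pi_j^t\sum_i\frac{Z^t_{ij}}{y_i^{t-1}}\le n+1-\frac12\lambda^\top\pi^t .
\]
The function $v-1-\log v$ is nonnegative, and is at least $1/6$ for $v<1/2$. Therefore
\[
G_{t-1}-G_t=\sum_i(v_i-1-\log v_i)+n-\sum_iv_i\ge\frac k6+\frac12\lambda^\top\pi^t-1 .
\]
On the other hand,
\[
\max_i\frac{Z^t_{ij}}{y^t_i}\le2\lambda_j+\sum_{i:\,v_i<1/2}\frac{Z^t_{ij}}{y_i^t}.
\]
Averaging with the weights $\pi^t$ gives $\sigma_t\le2\lambda^\top\pi^t+k$. Thus
\begin{equation}\label{drop}
\sigma_t\le6(G_{t-1}-G_t+1).
\end{equation}

\paragraph{Step 3: some round has a small load.}
Suppose that $\sigma_t\ge M/L\ge12$ for all $1\le t\le R$, and put $g_t=G_t+M\ge0$. By \eqref{drop},
$g_{t-1}-g_t\ge\sigma_t/12$. By \eqref{Gup},
\[
g_t\le3L\sigma_t\le36L(g_{t-1}-g_t).
\]
Also $g_0\le2n\Lambda+M$ by \eqref{events}. Consequently
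\[
\frac M{12L}\le\frac{\sigma_R}{12}\le g_{R-1}\le\Big(1+\frac1{36L}\Big)^{-(R-1)}(2n\Lambda+M).
\]
Since $M\ge1$, this gives $(R-1)/(72L)\le\log\big(12L(2n\Lambda+1)\big)\le C\Lambda$. The left side is at least
$c\Lambda^2$, a contradiction for large $\Lambda$.

Hence $\min_t\sigma_t\le M/L\le C\Lambda^4n\Delta$, and \eqref{round} gives $\calD(\check\pi)\le C\Lambda^9\Delta$. The
bound on $\calE_P$ follows from \eqref{smooth}. For $\delta=1/n$, the exceptional event contributes at most
$3/n$ and $\Lambda/n$ to the two expectations.
\qed

\subsection{Proofs of the corollaries and of Proposition~\ref{prop:compat}}

In Corollary~\ref{cor:stable}, stability gives $\calM_N(P,Bs)\le2r(P)+s/2$ for all $s\ge0$. Hence
$\rr_N(P)\le4r(P)$, and Theorems~\ref{th:trim} and~\ref{th:lower} apply. The argument for $\rr_N^\circ$ is the
same.

In Corollary~\ref{cor:global}, the upper bound follows from Theorem~\ref{th:trim} and
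$\Delta_N\le(1+d_n^*)/N$. The lower bound is Lemma~\ref{lem:cube} with $n$ observations.

For Proposition~\ref{prop:compat}, let $\phi(x)=x/(1+x)$, so that $d_N=\tr\phi(NF)\le K$. Deleting $|J|$ rows
and columns lowers this trace by at most $|J|$, by Cauchy's interlacing theorem. As $\phi$ is concave,
$\phi(x)\le\sqrt x$ and $F_{jj}\le v\pi_j^2$,
\[
d_N(\pi)\le|J|+\sum_{j\notin J}\phi(NF_{jj})\le|J|+\sqrt{Nv}\,\|\pi_{J^c}\|_1 .
\]
The choice $J=\varnothing$ gives the second claim. For the third, use \eqref{growth} together with
\[
\sqrt{\frac{v|J|\calD}{\kappa N}}\le\frac{\calD}{100\Lambda}+\frac{25\Lambda v|J|}{\kappa N},\qquad
\frac{\calD}{100\Lambda}\le A\mu+\frac H{100\Lambda}.\qquad\qed
\]

\subsection{Auxiliary results}\label{ssec:aux}

Put $\eta=1/(Kn^2)$. The next lemma is the main ingredient of the paper. It involves no data, and $\Ex'$
denotes expectation over its auxiliary randomness.

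\begin{lemma}[Unbiased sparsification]\label{lem:sparse}
For every $\pi\in\BB$ and $\lambda\in\RR_+^K$, there is a random vector $\pi'\in\BB$ with $\Ex'\pi'=\pi$ such that
\begin{enumerate}[(i)]
\item $\Ex'H(\pi')\le C\big(\Lambda\Delta+\Lambda^2\calD(\pi)\big)$;
\item $\Ex'\#\{j:\pi'_j\ge\eta\}\le C\big(N\Delta+N\Lambda\calD(\pi)+\Lambda^2\lambda^\top\pi\big)$;
\item $\Ex'(b^\top\pi'-2)_+\le1/n$ whenever $0\le b\le\lambda$ coordinatewise and $b^\top\pi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=24\Lambda$ and $\beta=1/(4\Lambda T)$. For $p\in\BB$ define
\[
D=\diag(p_j\lambda_j/\beta),\qquad S=(I+NF(p)+D)^{-1},\qquad z=\frac{S^{1/2}p}{\|S^{1/2}p\|_2},
\]
and put $\Gamma=S^{1/2}(I-zz^\top)$ and $\Sigma=\Gamma\Gamma^\top$. Then $p^\top\Gamma=0$, $0\preceq\Sigma\preceq S$ and
$\tr(S-\Sigma)=z^\top Sz\le1$. We have $I-S=(NF+D)S$, $S\preceq(I+NF)^{-1}$ and $S\preceq I$. Therefore
\begin{equation}\label{traces}
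\tr(F\Sigma)\le\frac{d_N(p)}N,\qquad\tr(I-\Sigma)\le1+d_N(p)+\frac{\lambda^\top p}\beta .
\end{equation}
The partial derivatives of $\rho_{p,j}$ with respect to $p_l$ are bounded by $f_l/\bar f$, which is
$P$-integrable. So $F$, and with it $\Gamma$, is Lipschitz on $\BB$. Consider the equation
\[
dp_t=\diag(p_t)\,\Gamma(p_t)\,dW_t,\qquad p_0=\pi,
\]
where $W$ is a standard Brownian motion in $\RR^K$. The coefficient is Lipschitz, its columns sum to
zero, and its $j$th row vanishes when $p_j=0$. The solution thus exists, stays in $\BB$ and is a
martingale. We take $\pi'=p_T$.

\emph{Proof of (i).} For fixed $x$ with $\bar f(x)>0$, the process $U_t=u_{p_t}(x)$ is a bounded martingale
with
\[
d\langle U\rangle_t=(1+U_t)^2\,\rho_{p_t}(x)^\top\Sigma(p_t)\rho_{p_t}(x)\,dt .
\]
Since $\chi''(u)=8/(1+u)^3$, It\^o's formula and integration in $x$ give
\[
\Ex'H(p_t)\le H(\pi)+4\int_0^t\Ex'\tr(F\Sigma)(p_s)\,ds .
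\]
As $\mu$ is affine, $\Ex'\mu(p_s)=\mu(\pi)$. Definition \eqref{Delta} therefore implies
\begin{equation}\label{dpath}
\Ex'\,\frac{1+d_N(p_s)}N\le\Delta+A\mu(\pi)+\frac{\Ex'H(p_s)}{100\Lambda}.
\end{equation}
We combine this with \eqref{traces} and Gronwall's lemma, noting that $4T/(100\Lambda)<1$:
\begin{equation}\label{Hpath}
\sup_{t\le T}\Ex'H(p_t)\le3\big(H(\pi)+4T(\Delta+A\mu(\pi))\big)\le C\big(\Lambda\Delta+\Lambda^2\calD(\pi)\big).
\end{equation}

\emph{Proof of (ii).} We have $p_{T,j}=\pi_j\exp(M_j-V_j/2)$, where $M_j$ is the value at time $T$ of a
continuous martingale with quadratic variation $V_j=\int_0^T\Sigma_{jj}(p_t)\,dt\le T$. Hence
\[
\Ex'\big[\sqrt{p_{T,j}}\,e^{V_j/8}\big]=\sqrt{\pi_j}\ \Ex'e^{M_j/2-V_j/8}\le1 .
\]
By Markov's inequality,
\[
\Ex'\#\{j:p_{T,j}\ge\eta,\ V_j\ge T/2\}\le K\eta^{-1/2}e^{-T/16}\le1 .
\]
For the remaining coordinates,
\[
\#\{j:V_j<T/2\}\le\frac2T\sum_j(T-V_j)=\frac2T\int_0^T\tr\big(I-\Sigma(p_t)\big)\,dt .
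\]
Take expectations and use \eqref{traces}, \eqref{dpath} and \eqref{Hpath}, together with
$\Ex'\lambda^\top p_t=\lambda^\top\pi$, $1/\beta=96\Lambda^2$ and $N\Delta\ge1$. This gives (ii).

\emph{Proof of (iii).} The martingale $Y_t=b^\top p_t$ is nonnegative and starts at $1$. Since
$\Sigma\preceq(I+D)^{-1}$ and $b\le\lambda$,
\[
\frac{d\langle Y\rangle_t}{dt}\le\sum_j\frac{b_j^2p_{t,j}^2}{1+p_{t,j}\lambda_j/\beta}\le\beta Y_t .
\]
Let $\theta=2\Lambda$ and $a_t=(1/\theta-\beta(T-t)/2)^{-1}$. Then $a'_t=-\beta a_t^2/2$, $a_T=\theta$ and
$a_0=4\theta/3$. By It\^o's formula, $\exp(a_tY_t)$ is a supermartingale. Therefore
\[
\Ex'(Y_T-2)_+\le\Ex'e^{\theta(Y_T-2)}\le e^{-2\theta/3}\le1/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first define the event. Let $\mathcal G$ be the set of $v\in(\eta\mathbb Z_+)^K$ with $\|v\|_1\le1$. At most
$(K/\eta)^s\le e^{2\Lambda s}$ of its elements have $s$ nonzero entries, so
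$\sum_{v\in\mathcal G}e^{-3\Lambda\|v\|_0}\le2$. For a nonnegative vector $v$, put $u_v=f_v/\bar f$ and
\[
\omega_v=(u_v\wedge6)-1\in[-1,5],\qquad\varphi_{v,v'}=\omega_v-\omega_v\omega_{v'}/12 .
\]
Then $|\varphi_{v,v'}|\le8$ and $\varphi_{v,v'}^2\le3\omega_v^2$. Fix $\gamma=c_1/\Lambda^2\le1/8$, with $c_1$ to be chosen.
By Lemma~\ref{lem:chernoff} and a union bound, with probability at least $1-\delta/3$, all $v,v'\in\mathcal G$
satisfy
\begin{equation}\label{grid}
P_n\varphi_{v,v'}\le P\varphi_{v,v'}+3\gamma P\omega_v^2+\frac{3\Lambda(\|v\|_0+\|v'\|_0)+\log(12/\delta)}{\gamma n}.
\end{equation}
Fix a sample in this event. The rest of the argument is deterministic in the data.

Let $\pi$ be a fit of $Z$, with $y=Z\pi$, and put $\lambda_j=\max_iZ_{ij}/y_i$. Then $\lambda^\top\pi=\sigma(Z,\pi)$,
which we denote by $\sigma$, and $\lambda_j\le2n$ by \eqref{fit}. Take $\pi'$ from Lemma~\ref{lem:sparse}, and round each
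coordinate down to a multiple of $\eta$. This gives a random $v\in\mathcal G$. Define the function
\[
\tilde\omega=\Ex'\omega_v .
\]
We show that $\tilde\omega$ nearly dominates the fit at the observations, and is dominated by $\omega_\pi$
everywhere.

\emph{At the observations.} Let $Y_i=(Z\pi')_i/y_i$. Since $f_j(X_i)\ge Z_{ij}$ and $\eta\sum_j\lambda_j\le2/n$, we have
$u_v(X_i)\ge u_i(Y_i-2/n)_+$. Hence
\[
u_v(X_i)\wedge6\ge(u_i\wedge3)\big((Y_i\wedge2)-2/n\big).
\]
Part (iii) of the lemma, with $b_j=Z_{ij}/y_i$, gives $\Ex'(Y_i\wedge2)\ge1-1/n$. Thus
$\tilde\omega(X_i)\ge w_i-9/n$. As $0\le\psi'\le7/6$ on $[-1,5]$,
\begin{equation}\label{atdata}
\frac1n\sum_i\psi(w_i)\le P_n\psi(\tilde\omega)+\frac{11}n .
\end{equation}

\emph{In the population.} Since $v\le\pi'$, $\Ex'\pi'=\pi$ and $u\mapsto u\wedge6$ is concave and nondecreasing,
$\tilde\omega\le\omega_\pi$ pointwise. By \eqref{A3},
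\begin{equation}\label{atpop}
P\psi(\tilde\omega)\le P\psi(\omega_\pi)\le-\mu(\pi)-H(\pi)/12\le-\calD(\pi)/12 .
\end{equation}

\emph{From the observations to the population.} If $v'$ is an independent copy of $v$, then
$\Ex'\varphi_{v,v'}=\psi(\tilde\omega)$. Averaging \eqref{grid} gives
\[
(P_n-P)\psi(\tilde\omega)\le3\gamma\,\Ex'P\omega_v^2+\frac{6\Lambda\,\Ex'\|v\|_0+\log(12/\delta)}{\gamma n}.
\]
We have $|\omega_v-\omega_{\pi'}|\le6\wedge\eta\sum_jf_j/\bar f$, so $P(\omega_v-\omega_{\pi'})^2\le6/n^2$. By \eqref{A3},
$P\omega_v^2\le14H(\pi')+12/n^2$. Parts (i) and (ii) of the lemma, with $\sigma\ge1$ and $N\le n/(C_0\Lambda^4)$,
now yield
\[
(P_n-P)\psi(\tilde\omega)\le C\Big(c_1+\frac1{c_1C_0}\Big)\Big(\frac\Delta\Lambda+\calD(\pi)\Big)
+\frac{C\Lambda^5\sigma}{c_1n},
\]
where $C$ depends on neither $c_1$ nor $C_0$. Choose $c_1$ small and then $C_0$ large, so that the
coefficient of $\calD(\pi)$ is at most $1/24$. Together with \eqref{atdata} and \eqref{atpop}, this proves
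\eqref{key}.
\end{proof}

\begin{lemma}\label{lem:oracle}
With probability at least $1-\delta/3$, we have $\bar\sigma\le Cn\Lambda\Delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sparse} to $\pi=\bar\pi$ and $\lambda=0$, independently of the sample. Let
$J=\{j:\pi'_j\ge\eta\}$ and $a_j=\pi'_jf_j/\bar f$, and define
\[
g=\Ex'\Big[\sum_{j\in J}(a_j-3)_++\sum_{j\notin J}a_j\Big].
\]
Since $\Ex'\pi'=\bar\pi$,
\[
\bar\sigma=\Ex'\sum_j\max_ia_j(X_i)\le3\,\Ex'|J|+\sum_ig(X_i).
\]
Moreover $0\le g\le\Ex'u_{\pi'}=1$. By \eqref{A3}, $\sum_j(a_j-3)_+\le(u_{\pi'}-3)_+\le\chi(u_{\pi'})$. Since
$\calD(\bar\pi)=0$, Lemma~\ref{lem:sparse} gives
\[
Pg\le\Ex'H(\pi')+K\eta\le C\Lambda\Delta,\qquad\Ex'|J|\le CN\Delta .
\]
Finally, Lemma~\ref{lem:chernoff} with $\gamma=1$ shows that $\sum_ig(X_i)\le2nPg+\log(3/\delta)$ with probability at
least $1-\delta/3$.
\end{proof}

\section{Proof of the local lower bound}\label{sec:lower}

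Fix $\pi\in\BB$, and write $\rho=\rho_\pi$, $\mu=\mu(\pi)$, $H=H(\pi)$, $\calD=\mu+H$ and $\pi^\circ=(\pi+\bar\pi)/2$. We
treat two cases together. In case~(a), $P$ is arbitrary and $Q^p=P_p$ for $p\in\BB$. In case~(b), $P$ is a
mixture and $Q^p$ has density $f_p$.

Let $Q^\circ=Q^{\pi^\circ}$. In both cases $Q^\circ\ge P/2$. Also, by \eqref{A2} at the point $(1+u_\pi)/2$,
\begin{equation}\label{center}
h^2(P,Q^\circ)\le\KL(P\|Q^\circ)\le\calE_P(\pi^\circ)\le\calD/2 .
\end{equation}

\subsection{A hypercube around an arbitrary mixture}

\begin{lemma}\label{lem:cube}
There are a number $x\ge\max\{0,(d_N(\pi)-4)/(48\Lambda N)\}$ and a finite set $\mathcal P\subset\BB$ with the
following properties.
\begin{enumerate}[(i)]
\item Every $p\in\mathcal P$ satisfies $h^2(P,Q^p)\le\calD+2x$. In case~(a), also $Pu_p=1-\mu/2$.
\item Every finite measure $\tilde Q$ computed from $N$ observations satisfies
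$\max_{p\in\mathcal P}\Ex_{Q^p}h^2(Q^p,\tilde Q)\ge x/30$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of $\xi\in\RR^K$ with $\pi^\top\xi=0$ and $Q^\circ(\rho^\top\xi)=0$. Choose an orthonormal
basis $v_1,\dots,v_m$ of $\mathcal V$ that diagonalizes the form $\xi\mapsto NQ^\circ(\rho^\top\xi)^2$, with
eigenvalues $\theta_1,\dots,\theta_m$. We have $Q^\circ[\rho\rho^\top]\succeq F(\pi)/2$, and $\mathcal V$ has codimension at
most two. By interlacing,
\[
d:=\sum_a\frac{\theta_a}{1+\theta_a}\ge\frac{d_N(\pi)}2-2 .
\]
Put $\gamma^2=1/(24\Lambda)$ and $x=\gamma^2d/N$. If $d=0$, take $\mathcal P=\{\pi^\circ\}$. Otherwise, for
$\epsilon\in\{-1,1\}^m$ let
\[
\xi_\epsilon=\gamma\sum_a\frac{\epsilon_av_a}{\sqrt{1+\theta_a}},\qquad g_\epsilon=\rho^\top\xi_\epsilon .
\]
Call $\epsilon$ good if $\|\xi_\epsilon\|_\infty\le1/2$. By Hoeffding's inequality, the proportion of sign vectors that
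are not good is at most $2Ke^{-3\Lambda}\le1/16$.

Let $\mathcal P$ consist of the vectors $p_\epsilon=\pi^\circ+\diag(\pi)\xi_\epsilon/2$ with $\epsilon$ good. These lie in $\BB$
and satisfy $f_{p_\epsilon}=(1+g_\epsilon)f_{\pi^\circ}$, with $|g_\epsilon|\le1/2$ and $Q^\circ g_\epsilon=0$. Hence
\[
Q_\epsilon:=Q^{p_\epsilon}=(1+g_\epsilon)Q^\circ ,
\]
and in case~(a), $Pu_{p_\epsilon}=Pu_{\pi^\circ}=1-\mu/2$. The functions $\rho^\top v_a$ are orthogonal in
$L^2(Q^\circ)$, with squared norms $\theta_a/N$. So $h^2(Q^\circ,Q_\epsilon)\le Q^\circ g_\epsilon^2=x$. With
\eqref{center} and the triangle inequality, this proves (i).

For (ii) we run Assouad's argument on the good vertices. If two good sign vectors $\epsilon,\epsilon'$ differ in
one coordinate, then
\[
N\,\KL(Q_\epsilon\|Q_{\epsilon'})\le2NQ^\circ(g_\epsilon-g_{\epsilon'})^2\le8\gamma^2\le1/3 .
\]
By Pinsker's inequality, the two error probabilities of any test between them sum to at least $1/2$.

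Let $\tilde q$ be the density with respect to $Q^\circ$ of the absolutely continuous part of $\tilde Q$. Let $\tilde g$
be $\tilde q-1$ clipped to $[-1/2,1/2]$, and let $\tilde\epsilon_a$ be the sign of $Q^\circ(\tilde g\,\rho^\top v_a)$, with ties
broken arbitrarily. For good $\epsilon$, Bessel's inequality gives
\[
h^2(Q_\epsilon,\tilde Q)\ge\frac16Q^\circ(g_\epsilon-\tilde g)^2
\ge\frac{\gamma^2}{6N}\sum_a\frac{\theta_a}{1+\theta_a}\,\one\{\tilde\epsilon_a\ne\epsilon_a\}.
\]
For each $a$, the edges in direction $a$ with two good endpoints cover at least $7/8$ of the cube.
Therefore
\[
2^{-m}\sum_{\epsilon\text{ good}}\Pb_{Q_\epsilon}(\tilde\epsilon_a\ne\epsilon_a)\ge\frac78\cdot\frac14\ge\frac15 .
\]
Summing over $a$ proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

In case~(b), Lemma~\ref{lem:cube} gives $\calM_N^\circ(P,\calD+2x)\ge x/30$.

In case~(a), associate with an estimator $\tilde\pi$ the measure $\tilde Q=u_{\tilde\pi}P$, whose mass is at most
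one. For $p\in\mathcal P$ and $Q=P_p$,
\[
\calE_Q(\tilde\pi)\ge Q\log\frac{f_p}{f_{\tilde\pi}}
=Q\log\frac{dQ}{d\tilde Q}+\log\Big(1-\frac\mu2\Big)\ge h^2(Q,\tilde Q)-\mu .
\]
The last step uses $Q\log(dQ/d\tilde Q)\ge2-2\int\sqrt{dQ\,d\tilde Q}\ge h^2(Q,\tilde Q)$. Hence
$\calM_N(P,\calD+2x)\ge x/30-\mu$.

Let $\rr$ be $\rr_N(P)$ in case~(a) and $\rr^\circ_N(P)$ in case~(b). Suppose that $x\ge60\mu$ and
$x\ge120\calD/B$. Then $\calD+2x\le Bx/60$, and the local minimax risk at radius $Bx/60$ is at least $x/60$.
So $\rr\ge x/60$. It follows that in all cases
\[
x\le60\rr+60\mu+120\calD/B\le60\rr+61\mu+120H/B .
\]
Since $d_N(\pi)\le4+48\Lambda Nx$, the values of $A$ and $B$ give
\[
\frac{1+d_N(\pi)}N\le\frac5N+A\rr+A\mu(\pi)+\frac{H(\pi)}{100\Lambda}.
\]
This holds for every $\pi\in\BB$, which proves the theorem.
\qed

\section*{Appendix: Elementary inequalities}

The following hold for $u>0$ and $a\ge1$, with $w=(u\wedge3)-1$:
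\begin{gather}
(\sqrt u-1)^2\le\chi(u)\le2(\sqrt u-1)^2\le2(u-1-\log u),\label{A1}\\
u-1-\log u\le(u-1)^2/u,\qquad u-1-\log u\le6a\chi(u)\ \text{ if }u\ge e^{-a},\label{A2}\\
(u-3)_+\le\chi(u),\quad((u\wedge6)-1)^2\le7\chi(u),\quad\psi((u\wedge6)-1)\le u-1-\frac{\chi(u)}{12},\label{A3}\\
1-1/u\le\psi(w)-w^2/6,\qquad\log u\le\psi(w)+\one\{u>3\}\log u.\label{A4}
\end{gather}
Line \eqref{A1} follows from $u+1\le(\sqrt u+1)^2\le2(u+1)$ and $\log u\le2(\sqrt u-1)$. For \eqref{A2}, use
$\log u\ge1-1/u$, and note that $\chi\ge1/6$ on $[0,1/2]$. For \eqref{A3}, use $\chi(u)=u-3+4/(u+1)$ and
separate $u\le6$ from $u>6$; these three inequalities also hold at $u=0$. In \eqref{A4},
$\psi(w)-w^2/6=w-w^2/4$. This equals $1$ for $u\ge3$, and is at least $w-w^2/(1+w)=1-1/u$ for $u\le3$.
Finally, the derivative of $\psi(w)-\log(1+w)$ has the sign of $w$ on $(-1,5)$.

\begin{lemma}\label{lem:chernoff}
If $|\varphi|\le1/\gamma$ and $s>0$, then with probability at least $1-e^{-s}$,
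\[
P_n\varphi\le P\varphi+\gamma P\varphi^2+s/(\gamma n).
\]
\end{lemma}

\begin{proof}
Since $e^z\le1+z+z^2$ for $z\le1$, we have $Pe^{\gamma\varphi}\le\exp(\gamma P\varphi+\gamma^2P\varphi^2)$. Apply
Markov's inequality to $\exp(\gamma nP_n\varphi)$.
\end{proof}

\end{document}
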